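\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HH}{\mathcal{H}}
\providecommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Partitions, half-spaces and the same-type lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We sharpen two positive fraction theorems by partitioning space. Using Yao-Yao partitions with a prescribed center, and their duals, we show that the density theorem for points and half-spaces of $\R^d$ holds with a constant exponential in $d$, which is the right order. Using finer partitions, we show that the best constant in the same-type lemma for $m\geq 2d+1$ sets is $\binom{m-1}{d}^{-d}$ up to a factor $d^{O(d)}$. This closes the gap between $m^{-d^2}$ and $m^{-d}$ left by Bukh and Vasileuskii.
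\end{abstract}

\section*{Introduction}
The dual of a cone $A$ of $\R^d$ is the set $A^*$ of vectors $y$ such that $x\cdot y\geq 0$ for every $x\in A$. Lehec's proof of the functional Santal\'o inequality \cite{lehec} rests on two facts. By a theorem of Yao and Yao \cite{yaoyao}, a measure can be cut into $2^d$ simplicial cones of equal mass with a common apex; and the duals of these cones form a partition too. One can then work on the products $A\times A^*$, where the scalar product has constant sign.

In Theorem~\ref{density} we apply this idea to the search for large sets on which a sign condition is constant. Let $X$ be a finite subset of $\R^d$ and $\HH$ a finite family of half-spaces. Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir \cite{apprs} deduced from the Yao-Yao theorem that one can keep a fraction $2^{-O(d)}$ of $X$ and of $\HH$ so that either all remaining pairs are incident or none is. Their argument does not let us choose the alternative. When a proportion $\varepsilon$ of the pairs is incident, Fox, Pach and Suk \cite{fps} obtain the first alternative, with fractions $\varepsilon^{d+1}2^{-O(d\log d)}$. Our first result removes the logarithm.

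\begin{Thm}
\label{density}
Assume that $x\in H$ for at least $\varepsilon\abs{X}\abs{\HH}$ pairs $(x,H)\in X\times\HH$. There exist $X'\subset X$ and $\HH'\subset\HH$ such that every element of $\HH'$ contains $X'$, and
\[ \abs{X'}\geq \frac{4^{-d}}{16(d+1)^2}\,\varepsilon\,\abs{X},\qquad
\abs{\HH'}\geq \frac{4^{-d}}{8}\Bigl(\frac{\varepsilon}{2}\Bigr)^{\lfloor d/2\rfloor+1}\abs{\HH}. \]
\end{Thm}

An exponential loss cannot be avoided. If the points and the hemispheres are evenly spread on the sphere, then $\varepsilon$ is about $1/2$, while concentration of measure forces one of the two fractions to be exponentially small in $d$.

Our second result deals with determinants instead of scalar products.

\begin{Def}
Non-empty sets $Y_1,\dotsc,Y_m\subset\R^d$ have \emph{same-type transversals} if, for all $i_0<\dotsb<i_d$, the orientation of $(y_{i_0},\dotsc,y_{i_d})$ does not depend on the choice of the points $y_i\in Y_i$. We let $c(m,d)$ be the largest $c$ such that any disjoint non-empty finite sets $X_1,\dotsc,X_m\subset\R^d$, whose union is in general position, have subsets $Y_i$ with same-type transversals and $\abs{Y_i}\geq c\abs{X_i}$.
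\end{Def}

The same-type lemma of B\'ar\'any and Valtr \cite{baranyvaltr} asserts that $c(m,d)>0$. Bukh and Hubard \cite{bukhhubard} extended it to semi-algebraic relations by means of Yao-Yao partitions, and the bound $2^{-O(d^3m\log m)}$ was obtained in \cite{fps}. The best estimates we know of are due to Bukh and Vasileuskii \cite{bukhvas}:
\[ d^{-50d^3}m^{-d^2}\leq c(m,d)\leq d^d m^{-d}. \]
They leave open both the exponent of $m$ and the dependence on $d$.

\begin{Thm}
\label{sametype}
There is a universal constant $C$ such that for all $d\geq1$ and $m\geq 2d+1$
\[ (Cd^7)^{-d}\binom{m-1}{d}^{-d}\leq c(m,d)\leq (Cd)^d\binom{m-1}{d}^{-d}. \]
\end{Thm}

Thus $c(m,d)$ is of order $m^{-d^2}$ when $d$ is fixed, and $c(2d+1,d)=4^{-d^2+O(d\log d)}$. For $d<m\leq 2d$ we prove only a lower bound, see \eqref{lower}, and we do not claim that it is sharp.

Theorem~\ref{density} uses the Yao-Yao partition and its dual directly. For Theorem~\ref{sametype} these cells are too coarse, since a hyperplane may cut all of them but one. There we split space into orthants on which the determinant is a sum with positive coefficients, and we take the cells from a finer partition. The final selection uses the local lemma, as in \cite{bukhvas}. The upper bound is a count of cells in an arrangement, in the spirit of the enumeration of order types by Goodman and Pollack \cite{goodmanpollack}. Standard facts of convexity can be found in \cite{matousek}.

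\section{Yao-Yao partitions with a prescribed center}
Yao-Yao partitions are built recursively. In dimension $0$ there is one cell, which is also the center. In dimension $d$, take a hyperplane $F$, a vector $v$ transversal to $F$, and two Yao-Yao partitions of $F$ with a common center. Sweep the cells of the first along $\R_+v$ and those of the second along $\R_-v$, keeping the same center. The partition is \emph{adapted} to the coordinates if $F$ is a level set of the first coordinate and both partitions of $F$ are adapted to the remaining ones.

A Yao-Yao partition with center $p$ has $2^d$ cells $p+A$, where the $A$ are simplicial cones, and the cones $A^*$ cover $\R^d$, see \cite{lehec}. We shall use this in the following form:
\begin{equation}
\label{dual}
\text{a closed half-space containing $p$, with inner normal in $A^*$, contains $p+A$.}
\end{equation}
In particular every closed half-space containing $p$ contains a cell. The next statement is taken from \cite{yaoyao,lehec2}.

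\begin{Thm}
\label{yy}
A finite measure on $\R^d$ with a positive continuous density admits an adapted Yao-Yao partition whose cells have equal mass. The center of this partition is unique, and depends continuously on the measure.
\end{Thm}

The \emph{depth} of $p$ for a measure $\mu$ is the infimum of $\mu(H)$ over closed half-spaces $H$ containing $p$. It is known that a deep point is surrounded by sets of large mass, see \cite{schnider}. We need a version in which the loss is only $2^{-d}$.

\begin{Prop}
\label{center}
Let $\mu$ be a probability measure with a positive continuous density, and let $p$ have depth $\tau$. There is a Yao-Yao partition with center $p$ all of whose cells have measure at least $2^{-d}\tau$.
\end{Prop}
\begin{proof}
We may assume that $p=0$; note that $\tau>0$. For $u\in\R^d$ let $\mu_u$ have density $\min(1,\e^{x\cdot u})$ with respect to $\mu$. Then $\mu_u\leq\mu$, and $\mu_u$ has total mass at least $\tau$. Let $z(u)$ be the center given by Theorem~\ref{yy}. It is continuous in $u$, and the corresponding cells have $\mu_u$-mass at least $2^{-d}\tau$. It suffices to show that $z$ vanishes somewhere.

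By Dini's theorem there is $L>0$ such that $\mu_u\{x\cdot u\leq0\}<2^{-d}\tau$ whenever $\abs{u}=L$. For such $u$ the half-space $\{x\cdot u\leq 0\}$ contains no cell, so it does not contain $z(u)$. Hence $z(u)\cdot u>0$ on the sphere of radius $L$, and $z$ has a zero by Brouwer's theorem.
\end{proof}

Deep points are found in small random simplices. Put $k=\lfloor d/2\rfloor+1$ and $\sigma=2^{-d-3}(d+1)^{-2}$.

\begin{Lem}
\label{radon}
Let $Z_1,\dotsc,Z_k$ be independent with an absolutely continuous law $\mu$. With probability at least $2^{-d-3}$, their convex hull contains a point of depth at least $\sigma$.
\end{Lem}
\begin{proof}
The set $D$ of points of depth at least $\sigma$ is compact and convex. A closed half-space $H$ disjoint from $D$ satisfies $\mu(H)<(d+1)\sigma$, since otherwise a centerpoint of the restriction of $\mu$ to $H$ would lie in $H\cap D$.

Take $d+2$ independent points $Z_j$. By Radon's theorem there is a fixed set of indices $J$, with $1\leq\abs{J}\leq k$, such that with probability at least $2^{-d-2}$ the set $K=\conv\{Z_j:j\in J\}$ meets the convex hull of the other points. Condition on $K$. If $K$ misses $D$, it lies in a half-space $H$ as above, and the two hulls can meet only if one of the other points falls in $H$. This has probability at most $(d+1)^2\sigma=2^{-d-3}$. So $K$ meets $D$ with probability at least $2^{-d-3}$.
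\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
After small translations, the half-spaces are closed and no point of $X$ lies on their boundaries. Let $\mu$ be the uniform probability on $X$ convolved with a Gaussian measure of small variance, and let $\delta$ be the average of $\mu(H)$ over $\HH$. Draw $Z_1,\dotsc,Z_k$ independently from $\mu$.

Suppose that $\mu(H)\geq\delta/2$, and apply Lemma~\ref{radon} to $\mu$ conditioned on $H$. With probability at least $2^{-d-3}\mu(H)^k$, all the $Z_j$ lie in $H$ and their convex hull contains a point of $\mu$-depth at least $\sigma\delta/2$. The average over $\HH$ of $\mu(H)\boldsymbol{1}_{\mu(H)\geq\delta/2}$ is at least $\delta/2$, so by Jensen's inequality its $k$-th power has average at least $(\delta/2)^k$. Hence, for some outcome of the sample, the hull contains a point $p$ of depth at least $\sigma\delta/2$ and lies in at least $2^{-d-3}(\delta/2)^k\abs{\HH}$ of the half-spaces.

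Take the partition with center $p$ given by Proposition~\ref{center}. The $2^d$ dual cones cover $\R^d$, so one of them, say $A^*$, contains the inner normals of a fraction $2^{-d}$ of these half-spaces. Call this subfamily $\HH'$. By \eqref{dual} all its members contain $p+A$, so
\[ \mu\Bigl(\bigcap\HH'\Bigr)\geq 2^{-d}\sigma\delta/2,\qquad \abs{\HH'}\geq 2^{-2d-3}(\delta/2)^k\abs{\HH}. \]
Let the variance tend to $0$ along a sequence for which $\HH'$ does not change. The limit of $\delta$ is at least $\varepsilon$, and $X'=X\cap\bigcap\HH'$ has the required size.
\end{proof}

\section{Finer partitions}
In this section $X$ is a non-empty finite subset of $\R^d$. We look for a random cell which is rarely cut by a hyperplane, even if the hyperplane may change from one orthant to another.

\begin{Def}
A \emph{test} on $X$ consists of affine forms $g_1,\dotsc,g_d$ and $h_\epsilon$, $\epsilon\in\{\pm1\}^d$, none of which vanishes at a point of $X$. Constant forms are allowed. At $x\in X$ the test \emph{consults} $g_1,\dotsc,g_d$, and then $h_\epsilon$, where $\epsilon$ lists the signs of the $g_j(x)$. Its \emph{outcome} is the list of the $d+1$ signs found. The test \emph{splits} $Y\subset X$ if its outcome is not constant on $Y$.
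\end{Def}

\begin{Prop}
\label{cell}
Let $0<\eta\leq1$. There is a random subset $Y$ of $X$, always of size at least $(\eta/500d^4)^d\abs{X}$, which every fixed test splits with probability at most $\eta$.
\end{Prop}

We use the bottom-vertex triangulation and the sampling method of Clarkson and Shor \cite{clarksonshor}, together with a minimax argument that goes back to the reweighting technique of Chazelle and Welzl \cite{chazellewelzl}. The point to check is that the $2^d$ forms $h_\epsilon$ cost no more than polynomially many forms would.

Since $X$ is finite, we may restrict attention to a finite set $\Theta$ of tests realizing all possible ways of splitting. Fix a simplex $S$ containing $X$ in its interior. Fix also a linear form $\ell$ taking distinct values at the vertices of the arrangement formed by the facet hyperplanes of $S$ and all hyperplanes coming from $\Theta$.

Let $R$ be a finite list of tests from $\Theta$, and let $x\in X$. The \emph{constraints} at $x$ are the $d+1$ forms defining $S$ and the forms consulted at $x$ by the tests of $R$, with signs chosen to make them positive at $x$. Let $P_R(x)$ be the polytope on which they are all non-negative. Every interior point of $P_R(x)$ gives the same outcomes as $x$. So for fixed $R$, two of these polytopes which share an interior point are equal.

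Put $x_0=x$. Given $x_j$, let $F_j$ be the smallest face of $P_R(x)$ containing $x_j$, and let $v_j$ be the vertex of $F_j$ minimizing $\ell$. If $F_j$ is a point we stop. Otherwise $x_{j+1}$ is the point where the ray from $v_j$ through $x_j$ leaves $F_j$. The faces decrease strictly, and the convex hull $\Delta_R(x)$ of the $v_j$ satisfies
\[ x\in\Delta_R(x)\subset P_R(x). \]

\begin{Lem}
\label{count}
If $R$ has length $N$, then as $x$ ranges over $X$ there are at most
$M=\bigl(4\e d(d+1)(N+1)\bigr)^d$ different sets $\Delta_R(x)$.
\end{Lem}
\begin{proof}
The set $\Delta_R(x)$ is determined by the chain $(F_j)$. This chain is part of a complete flag of faces $G_0\subset\dotsb\subset G_d=P_R(x)$, and each flag gives at most $2^d$ chains. It remains to count flags.

For $1\leq j\leq d$ choose a constraint $\varphi_j$ which vanishes on $G_{j-1}$ but not identically on $G_j$. These forms are affine coordinates on $\R^d$, and $\aff G_j=\{\varphi_{j+1}=\dotsb=\varphi_d=0\}$. Write any constraint as $a_0+\sum a_j\varphi_j$. Its first non-zero coefficient is positive, as one sees on the first $G_j$ where it does not vanish identically. So the point with coordinates $(t,t^2,\dotsc,t^d)$ is interior to $P_R(x)$ for small $t>0$. It follows that $(\varphi_1,\dotsc,\varphi_d)$ determines the polytope, and then the flag.

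To specify $(\varphi_1,\dotsc,\varphi_d)$, first say from which test each form comes, or that it comes from $S$. This gives $(N+1)^d$ choices. The chosen tests have at most $d^2$ forms $g_j$ in total, and these have at most $\sum_{i\leq d}\binom{d^2}{i}\leq(\e d)^d$ possible sign patterns at $x$. The pattern tells us which $h_\epsilon$ are consulted. Each $\varphi_j$ is then one of $d+1$ known forms, up to sign, which leaves $(2d+2)^d$ choices.
\end{proof}

\begin{Lem}
\label{local}
Given $R$ and $x$, there are at most $2d^2$ entries of $R$ whose removal changes $\Delta_R(x)$.
\end{Lem}
\begin{proof}
The flat $E_j=\aff F_j$ is the intersection of the constraint hyperplanes through $x_j$. These flats are nested, so we can mark at most $d$ constraints in such a way that each $E_j$ is the intersection of the marked hyperplanes containing it. By linear programming duality we can also mark, for each $j$, at most $\dim E_j$ constraints which together imply $\ell\geq\ell(v_j)$ on $E_j$. In total at most $d+d(d+1)/2\leq2d^2$ constraints are marked. Attribute each of them to $S$ or to one entry of $R$.

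Remove any other entry, and let $P'\supset P_R(x)$ be the new polytope. We check by induction that the construction is unchanged. The smallest face of $P'$ containing $x_j$ is $P'\cap E_j$. The minimum of $\ell$ on this face is still $\ell(v_j)$, so the minimizing vertex is $v_j$, by the choice of $\ell$. Lastly, if $F_j$ is not a point, some marked constraint vanishes on $E_{j+1}$ but not on $E_j$. It is positive at $x_j$ and zero at $x_{j+1}$, so the ray leaves $P'$ at $x_{j+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cell}]
By the minimax theorem it is enough to find, for every probability $\nu$ on $\Theta$, one set $Y$ of the required size such that the tests splitting $Y$ have $\nu$-measure at most $\eta$.

Let $N+1=\lceil4d^2/\eta\rceil$. Let $R$ consist of $N$ independent tests of law $\nu$, let $x$ be uniform in $X$ and independent of $R$, and put $Y=X\cap\Delta_R(x)$. Draw one more independent test $\theta$. If $\theta$ splits $Y$, then $\Delta_R(x)$ is not contained in $P_\theta(x)$, so appending $\theta$ to $R$ changes $\Delta_R(x)$. By Lemma~\ref{local} and the symmetry between the $N+1$ tests, this has probability at most $2d^2/(N+1)\leq\eta/2$. By Markov's inequality, with probability at least $1/2$ the tests splitting $Y$ have measure at most $\eta$.

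On the other hand, since $x\in Y$, Lemma~\ref{count} shows that $\abs{Y}<\abs{X}/4M$ with probability at most $1/4$. Some outcome therefore satisfies both requirements, because $N+1\leq5d^2/\eta$ gives $4M\leq(500d^4/\eta)^d$.
\end{proof}

\section{Proof of the same-type estimates}
Let $X_1,\dotsc,X_m$ be as in the definition of $c(m,d)$. For $1\leq k\leq d+1$, let $[y_1,\dotsc,y_k]$ be the determinant whose $i$-th row consists of $1$ followed by the first $k-1$ coordinates of $y_i$. After a generic linear change of coordinates, none of these determinants vanishes on distinct points of $\bigcup X_i$. We call $k$ non-empty sets $Y_i\subset X_i$, with distinct indices, \emph{homogeneous} if the determinant has constant sign on their product. Our aim is to make every $d+1$ of the sets homogeneous.

Fix $2\leq k\leq d+1$. Let $t$ denote the coordinate of index $k-1$, and let $V$ be the space of affine functions of the first $k-2$ coordinates, so that $\dim V=k-1$. If $\lambda_j(y)$ are the cofactors of the last column, then for all $f\in V$
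\begin{equation}
\label{expand}
[y_1,\dotsc,y_k]=\sum_{j=1}^k\lambda_j(y)\,(t-f)(y_j).
\end{equation}
Up to a fixed sign, $\lambda_j(y)$ is the determinant of the $k-1$ points other than $y_j$.

The next lemma is a form of a known fact on common tangents to separated convex sets, see \cite{bhj}. We include a proof.

\begin{Lem}
\label{tangent}
Let $Y_1,\dotsc,Y_{k-1}$ be homogeneous and let $\tau_1,\dotsc,\tau_{k-1}$ be signs. There is a unique $f\in V$ such that $\min_{Y_j}\tau_j(t-f)=0$ for every $j$.
\end{Lem}
\begin{proof}
Let $\Phi(f)\in\R^{k-1}$ be the vector of these minima. If $\Phi(f)=\Phi(f')$, then $f-f'$ takes a non-negative and a non-positive value on each $Y_j$, so it vanishes at some $z_j\in\conv Y_j$. By multi-affinity $[z_1,\dotsc,z_{k-1}]\neq0$, hence $f=f'$. The continuous map $\Phi$ is thus injective. It is also proper: a bound on $\Phi(f)$ gives a bound on $f$ at one point of each $Y_j$, and there are finitely many such tuples, each with non-zero determinant. By invariance of domain $\Phi$ is onto.
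\end{proof}

Now consider $k$ sets $Y_1,\dotsc,Y_k$. For each $i$ we define a test $\theta_i$ on $X_i$ which depends only on the sets $Y_j$, $j\neq i$. If these sets are not homogeneous, all forms of $\theta_i$ are equal to $1$. Otherwise let $x_j$ be the first point of $Y_j$ in some fixed order, and put
\[ g_j(y)=\lambda_j(x_1,\dotsc,x_{i-1},y,x_{i+1},\dotsc,x_k),\qquad j\neq i. \]
We complete this list to $d$ forms with the constant $1$. Given signs $\epsilon_j$ for the $g_j$, let $h_\epsilon=t-f$, where $f$ is the function of Lemma~\ref{tangent} such that
\begin{equation}
\label{hybrid}
\max_{Y_j}\epsilon_j(t-f)=0\quad(j<i),\qquad \min_{Y_j}\epsilon_j(t-f)=0\quad(j>i).
\end{equation}
The $g_j$ do not vanish on $X_i$. Neither does $h_\epsilon$: it vanishes at a point of each $Y_j$, $j\neq i$, so a zero in $X_i$ would give a zero determinant in \eqref{expand}.

\begin{Lem}
\label{split}
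If any $k-1$ of the sets $Y_1,\dotsc,Y_k$ are homogeneous, and no $\theta_i$ splits the corresponding $Y_i$, then $Y_1,\dotsc,Y_k$ are homogeneous.
\end{Lem}
\begin{proof}
Each $\lambda_j$ has a constant sign $\epsilon_j$ on $Y_1\times\dotsb\times Y_k$. On $Y_i$ the test $\theta_i$ therefore consults $t-f_i$, where $f_i$ satisfies \eqref{hybrid} with these signs. Put $r_j^i=\epsilon_j(t-f_i)$. By \eqref{expand}, for every $i$,
\begin{equation}
\label{positive}
[y_1,\dotsc,y_k]=\sum_{j=1}^k\abs{\lambda_j(y)}\,r_j^i(y_j).
\end{equation}
By hypothesis $r_i^i$ has a constant sign $s_i$ on $Y_i$. If $s_1>0$, then \eqref{hybrid} and \eqref{positive} show that the determinant is always positive. If $s_k<0$ it is always negative.

Otherwise there is $i$ with $s_i<0<s_{i+1}$. For $j\leq i$ choose $y_j\in Y_j$ with $r_j^{i+1}(y_j)=0$, and for $j>i$ choose $y_j\in Y_j$ with $r_j^i(y_j)=0$. For the index $i$, all terms of \eqref{positive} are non-positive and the $i$-th is negative. For the index $i+1$, all terms are non-negative and the $(i+1)$-th is positive. This is a contradiction.
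\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{sametype}]
Put $\Lambda=\sum_{k=1}^d\binom{m-1}{k}$ and $\eta=1/(11d^2\Lambda)$. Choose $Y_i\subset X_i$ independently according to Proposition~\ref{cell}. For a set of indices $I$ with $2\leq\abs{I}\leq d+1$, let $B_I$ be the event that $(Y_i)_{i\in I}$ is not homogeneous although all its subfamilies of size $\abs{I}-1$ are. Each test $\theta_i$ is independent of $Y_i$, so by Lemma~\ref{split} the probability of $B_I$ is at most $(d+1)\eta$.

Every index belongs to $\Lambda$ sets $I$. So $I$ meets at most $(d+1)\Lambda$ such sets, itself included, and $B_I$ is independent of the family of all the other events. Since $\e(d+1)^2\Lambda\eta\leq1$, the Lov\'asz local lemma \cite{alonspencer} gives an outcome where no $B_I$ occurs. A single set is always homogeneous, so by induction on $\abs{I}$ every $d+1$ of the sets are homogeneous. We have proved that for all $m>d$
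\begin{equation}
\label{lower}
c(m,d)\geq\bigl(5500\,d^6\Lambda\bigr)^{-d}.
\end{equation}
If $m\geq2d+1$ then $\Lambda\leq d\binom{m-1}{d}$, and the lower bound follows.
\end{proof}

For the upper bound we need the following result of Lovett \cite{lovett} and of Yildiz and Hassibi \cite{yildiz}, known as the GM-MDS theorem. Let $t_1,\dotsc,t_n$ be algebraically independent real numbers, and for a $d$-subset $S$ of $\{1,\dotsc,n\}$ let $q_S(t)=\prod_{i\in S}(t-t_i)$. Then $q_{S_0},\dotsc,q_{S_d}$ are linearly independent provided that
\begin{equation}
\label{mds}
\Bigl\lvert\bigcap_{j\in J}S_j\Bigr\rvert\leq d+1-\abs{J}\quad\text{for every non-empty }J\subset\{0,\dotsc,d\}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{sametype}]
Let $n=m-1\geq2d$. Let $X_1,\dotsc,X_n$ be single points in general position, and let $X_m$ contain one generic point in each open cell of the arrangement of the hyperplanes that they span. Two points of $X_m$ are separated by one of these hyperplanes, so $Y_m$ has only one element. Thus $1/c(m,d)$ is at least the number of cells. (Replacing the single points by tiny clusters gives an example with sets of equal size.)

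Take the points $(t_i,t_i^2,\dotsc,t_i^d)$. The coefficients of $q_S$ give the equation of the hyperplane $H_S$ spanned by the points indexed by $S$. Call $(S_1,\dotsc,S_d)$ \emph{spread} if $\abs{\bigcap_{j\in J}S_j}\leq d-\abs{J}$ whenever $\abs{J}\geq2$. In that case \eqref{mds} holds for every $S_0$ different from $S_1,\dotsc,S_d$. So $H_{S_1},\dotsc,H_{S_d}$ meet in a single projective point, which lies on no other $H_S$. After a generic projective transformation of the configuration, none of these points is at infinity. Each of them is then the lowest point, in a fixed generic direction, of the closure of some cell. The number of cells is therefore at least the number of spread tuples divided by $d!$.

Choose $S_1,\dotsc,S_d$ uniformly and independently. A given set of size $s$ lies in $S_j$ with probability at most $2^{-s}$. Hence the tuple fails to be spread with probability at most
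\[ \sum_{j=2}^d\binom{d}{j}\binom{d}{j-1}2^{-(j-1)(d-j+1)}. \]
With $a=\min(j-1,d-j+1)\geq1$, the term of index $j$ is at most $(d^32^{-d/2})^a$. For $d\geq50$ the sum is thus at most $d^42^{-d/2}\leq1/2$. Also, for any $d$ and $n\geq d^4$, the $S_j$ are pairwise disjoint, hence spread, with probability at least $1/2$. In both cases
\[ c(m,d)\leq 2\,d!\,\binom{m-1}{d}^{-d}. \]
Only finitely many pairs $(m,d)$ remain. Since $c(m,d)\leq1$, they are covered by increasing $C$.
\end{proof}

\end{document}
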